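\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\te}{\theta}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\Res}{Res}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
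\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\title[Deficiency indices of Dirac operators on star-graphs]{Deficiency indices of the 2D Dirac operator with electrostatic and Lorentz-scalar interactions supported on star-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the deficiency indices of the two-dimensional Dirac operator with electrostatic and Lorentz-scalar $\delta$-shell interactions on a star-graph with $N$ edges. The angles and the real interaction strengths are arbitrary, so confining and critical edges are included. The indices are always finite, and are given by the zeros in a strip and the inertia at infinity of an explicit matrix function. They are equal if no edge is critical, whereas a single critical edge can leave the operator without self-adjoint extensions.

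For purely Lorentz-scalar interactions we find the largest deficiency index on every star-graph: it is $\lceil N/2\rceil$ if some sector is non-convex, and $\lfloor N/2\rfloor$ otherwise. For general interactions, we show that a bound polynomial in $N$ would imply Koiran's real $\tau$-conjecture. In the absence of critical edges we also decide when a distinguished self-adjoint extension exists.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The study of Dirac operators with $\delta$-shell interactions began with the spherical model of Dittrich, Exner and \v{S}eba \cite{DES} and was carried over to general surfaces by Arrizabalaga, Mas and Vega \cite{AMV}. In the plane, self-adjointness is well understood for smooth closed curves \cite{BHOP,CLMT} and for the straight line \cite{BHT}. It is governed by $\eps=\eta^2-\tau^2$, where $\eta$ is the electrostatic and $\tau$ the Lorentz-scalar strength. At the \emph{confining} value $\eps=-4$ the curve is impenetrable. At the \emph{critical} value $\eps=4$ the transmission problem is not elliptic; see also \cite{BCF}.

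Corners produce non-trivial deficiency indices. For infinite mass boundary conditions and Lorentz-scalar interactions this was shown by Le Treust and Ourmi\`eres-Bonafos \cite{LO} and by Pizzichillo and Van Den Bosch \cite{PV}. Cassano and Lotoreichik \cite{CL} found unequal indices on a sector whose boundary condition changes sign at the vertex. For curvilinear polygons carrying both interactions, Benhellal, Pankrashkin and Zreik \cite{BPZ} gave sufficient conditions for self-adjointness in $H^{1/2}$.

Star-graphs were introduced in this context by Frymark and Lotoreichik \cite{FL}, whose paper is the closest to the present one. For non-confining Lorentz-scalar interactions on $N$ edges, they proved that both deficiency indices equal half the number of eigenvalues of a spin-orbit operator in $(-1/2,1/2)$, and that they are at most $N$. They suggested that this bound can be improved, and they expected arbitrarily large indices to occur. With an electrostatic term their spin-orbit operator is not self-adjoint, and they left the deficiency indices in that case as an open question. We settle these three points.

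To describe the results, let $N\ge1$ and $\te_1<\dots<\te_N<\te_{N+1}:=\te_1+2\pi$. Let $\Gamma_j$ be the ray from the origin with polar angle $\te_j$, and let $\Gamma$ be the union of these rays. The sector $\Omega_j=\{\te_j<\te<\te_{j+1}\}$ has opening $\ell_j:=\te_{j+1}-\te_j$. We write $\sigma_0$ for the $2\times2$ identity matrix and
\[
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\sigma_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\quad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad \sigma=(\sigma_1,\sigma_2).
\]
Given $\eta_j,\tau_j\in\RR$, put $V_j:=\eta_j\sigma_0+\tau_j\sigma_3$. The expression $-i\sigma\cdot\nabla+\sum_jV_j\delta_{\Gamma_j}$ is realized in $L^2(\RR^2,\CC^2)$ by
\begin{equation}\label{e-D}
\begin{aligned}
\fD u&:=-i(\sigma\cdot\nabla)u\quad\text{in }\RR^2\setminus\Gamma,\\
\dom\fD&:=\big\{u\in H^1(\RR^2\setminus\Gamma,\CC^2)\colon i(\sigma\cdot\nu_j)(u_j^+-u_j^-)=\tfrac12V_j(u_j^++u_j^-)\text{ for all }j\big\}.
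\end{aligned}
\end{equation}
Here $\nu_j=(-\sin\te_j,\cos\te_j)$, and $u_j^\pm$ is the trace on $\Gamma_j$ from the side into which $\pm\nu_j$ points. By Green's formula, $\fD$ is symmetric. Its deficiency indices are $n_\pm:=\dim\ker(\fD^*\mp i)$.

The first result, Theorem~\ref{t-main}, holds for all values of the parameters and reads
\begin{equation}\label{e-intro1}
n_++n_-=Z,\qquad n_+-n_-=\kappa_+-\kappa_-.
\end{equation}
Here $Z<\infty$ is the number of zeros in the strip $|\Im z|<1/2$ of an explicit matrix function $\Lambda(z)$ of size at most $2N$, and $\kappa_\pm$ is the number of negative eigenvalues of $\Lambda(s)$ as $s\to\pm\infty$. Apart from a degenerate case, which is also covered, $Z$ counts the zeros of a scalar exponential sum $\Delta$. It follows that $|n_+-n_-|$ is at most the number of critical edges. Two consequences have no Lorentz-scalar counterpart. An arbitrarily weak electrostatic interaction on a broken line gives the indices $(2,2)$, and a broken line with one critical edge may admit no self-adjoint extension.

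The second result, Theorem~\ref{t-sharp}, concerns the setting of \cite{FL}, where all $\eta_j$ vanish. Let $\rho=1$ if some $\ell_j>\pi$, and $\rho=0$ otherwise. On every fixed star-graph, the values taken by $n_+=n_-$ as the $\tau_j$ vary are exactly
\begin{equation}\label{e-intro2}
0,\,1,\,\dots,\,\Big\lfloor\frac{N+\rho}{2}\Big\rfloor .
\end{equation}
In particular, the indices $(2,2)$, first detected numerically in \cite{FL} at $N=6$, already occur for $N=3$.

We do not determine the optimal growth in $N$ when electrostatic terms are allowed. Proposition~\ref{p-tau} shows that even a polynomial bound would prove the real $\tau$-conjecture of Koiran \cite{Ko}, which to our knowledge is open.

In place of separation of variables we use the Mellin transform, following Kondrat'ev \cite{Kon}. For elliptic cone operators, the boundary form was expressed through residues by Gil and Mendoza \cite{GM}, see also Lesch \cite{Le}, and Krainer \cite{Kr} identified its signature with the spectral flow of the indicial family. For non-critical edges, \eqref{e-intro1} is a concrete form of those principles. Critical edges fall outside their hypotheses: the inverse of the indicial family may grow exponentially, or may exist nowhere. We therefore give a direct proof which uses no ellipticity.

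\subsection*{Structure of the paper}
Section~\ref{s-star} reduces the angular problem to the matrix $\Lambda$ and proves \eqref{e-intro1}. Subsections~\ref{ss-broken}--\ref{ss-none} apply it to graphs with one or two edges. Section~\ref{s-max} proves \eqref{e-intro2} and discusses bounds for general interactions. Section~\ref{s-ext} describes the self-adjoint extensions and gives a necessary and sufficient condition for the existence of a distinguished one in the non-critical case. Appendix~\ref{app} contains a version of the residue theorem.

\section{General interactions supported on a star-graph}\label{s-star}

Inner products are linear in the first argument. We set $S:=\{z\in\CC\colon|\Im z|<1/2\}$ and
\[
\eps_j:=\eta_j^2-\tau_j^2,\qquad p_j:=1+\tfrac14\eps_j,\qquad m_j:=1-\tfrac14\eps_j .
\]
The edge $\Gamma_j$ is called critical if $\eps_j=4$. We fix a smooth real function $\chi$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$.

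Let $\fh$ be the space of $\psi\in L^2_{\rm loc}(\RR,\CC^2)$ with $\psi(\te+2\pi)=-\psi(\te)$, normed over one period. For piecewise $H^1$ functions write
\[
[\psi]_j:=\psi(\te_j+)-\psi(\te_j-),\qquad \{\psi\}_j:=\tfrac12\big(\psi(\te_j+)+\psi(\te_j-)\big),
\]
and put $c(\psi):=(i\sigma_2[\psi]_j)_j\in\CC^{2N}$, $\{\psi\}:=(\{\psi\}_j)_j$ and $V:=\bigoplus_jV_j$. Define $K\psi:=-i\sigma_2\psi'$ between the points $\te_j$, on those $\psi\in\fh$ which are $H^1$ on each $(\te_j,\te_{j+1})$ and satisfy $c(\psi)=V\{\psi\}$. Integration by parts for $-i\sigma_2\partial_\te$ produces the boundary term $\langle c(\psi),\{\varphi\}\rangle-\langle\{\psi\},c(\varphi)\rangle$. Since $V$ is Hermitian, $K$ is self-adjoint.

The substitution $f(r,\te)=r^{1/2}e^{i\te\sigma_3/2}u(r\cos\te,r\sin\te)$ is unitary from $L^2(\RR^2,\CC^2)$ onto $L^2(\RR_+;\fh)$, and we identify $u$ with $f$. It turns the transmission conditions in \eqref{e-D} into those of $K$, and
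\[
\fD f=-i\sigma_1\partial_rf+r^{-1}Kf .
\]
This expression maps $r^{iz}\psi$ to $r^{iz-1}A(z)\psi$, where
\[
A(z):=K+z\sigma_1,\qquad \dom A(z)=\dom K .
\]

If $V=0$ and $\cosh\pi z\ne0$, then $A(z)=\left(\begin{smallmatrix}0&z-\partial_\te\\z+\partial_\te&0\end{smallmatrix}\right)$ is invertible. Its inverse $R_0(z)$ is convolution over one period with
\[
\cG_z(\te):=\begin{pmatrix}0&g_z(\te)\\g_z(-\te)&0\end{pmatrix},\qquad
g_z(\te):=\frac{e^{z(\pi-\te)}}{2\cosh\pi z}\quad(0<\te<2\pi).
\]
Here $g_z$ is extended antiperiodically, and $g_z(0):=\frac12\tanh\pi z$ is the mean of the one-sided limits. The jump of $\cG_z$ at $0$ is $i\sigma_2$.

For general $V$, let $\cV:=\ran V$, a coordinate subspace of $\CC^{2N}$, and let $P$ be the orthogonal projection onto it. Put
\[
\gamma(z)c:=\sum_j\cG_z(\cdot-\te_j)c_j,\qquad B(z)g:=P\{R_0(z)g\},\qquad G(z):=\big(\cG_z(\te_j-\te_k)\big)_{j,k=1}^N .
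\]
The central object of the paper is the matrix function
\begin{equation}\label{e-Lambda}
\Lambda(z):=(V|_\cV)^{-1}+PG(z)|_\cV .
\end{equation}
It is holomorphic in $S$. From $\cG_z(\te)^*=\cG_{\bar z}(-\te)$ we get $\Lambda(z)^*=\Lambda(\bar z)$ and $(\gamma(z)|_\cV)^*=B(\bar z)$.

\begin{lem}\label{l-red}
Let $\cosh\pi z\ne0$.
\begin{itemize}
\item[(i)] If $\psi\in\dom K$ and $g=A(z)\psi$, then $\psi=R_0(z)g-\gamma(z)c(\psi)$ and $\Lambda(z)c(\psi)=B(z)g$.
\item[(ii)] If $c\in\cV$, then $\psi=-\gamma(z)c$ solves $-i\sigma_2\psi'+z\sigma_1\psi=0$ between the points $\te_j$. Moreover, $c(\psi)=c$ and $c(\psi)-V\{\psi\}=V\Lambda(z)c$.
\end{itemize}
In particular, $\dim\ker A(z)=\dim\ker\Lambda(z)$.
\end{lem}

\begin{proof}
Item (ii) follows from $[\gamma(z)c]_j=i\sigma_2c_j$ and $\{\gamma(z)c\}=G(z)c$. In (i), the function $\psi+\gamma(z)c(\psi)$ has no jumps, so it equals $R_0(z)g$. Apply $P\{\cdot\}$ to this identity and use $P\{\psi\}=(V|_\cV)^{-1}c(\psi)$.
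\end{proof}

Let $d$ be the maximal rank of $\Lambda(z)$. For $z_0\in S$, let $\ord(z_0)$ be the smallest order of vanishing at $z_0$ among the $d\times d$ minors of $\Lambda$, with $\ord(z_0)=0$ if $d=0$. Set
\[
Z:=\sum_{z_0\in S}\ord(z_0).
\]
Up to a power of $\cosh\pi z$, every minor is a finite sum $\sum_k\alpha_ke^{\beta_kz}$ with real $\beta_k$. Unless it vanishes identically, such a sum is asymptotic to one of its terms as $\Re z\to\pm\infty$, uniformly in $\Im z$. It then has finitely many zeros in $\overline S$, so $Z<\infty$. Also, the Hermitian matrix $\Lambda(s)$ has rank $d$ for all but finitely many real $s$. Hence the number of its negative eigenvalues takes a constant value $\kappa_\pm$ for large $\pm s$.

The determinant of $\Lambda$ can be computed from $2\times2$ matrices. Define
\begin{equation}\label{e-Delta}
\Delta(z):=2p_1\cdots p_N+\tr\big(E_NM_N\cdots E_1M_1\big),\quad
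E_j:=e^{-z\ell_j\sigma_3},\quad
M_j:=\begin{pmatrix}m_j&\tau_j-\eta_j\\\tau_j+\eta_j&m_j\end{pmatrix}.
\end{equation}

\begin{prop}\label{p-det}
We have $\Delta(z)=4\cosh^2(\pi z)\det(V|_\cV)\det\Lambda(z)$. Hence, if $\Delta\not\equiv0$, then $Z$ is the number of zeros of $\Delta$ in $S$, counted with multiplicity. If no edge is critical, then $\Delta\not\equiv0$.
\end{prop}

\begin{proof}
Let $X_j:=-i\sigma_2V_j$. Consider the map $\psi\mapsto([\psi]_j-X_j\{\psi\}_j)_j$ on the $2N$-dimensional space of antiperiodic piecewise solutions of $-i\sigma_2\psi'+z\sigma_1\psi=0$. We compute its determinant in two coordinate systems which do not depend on $V$.

In the coordinates $\psi=\gamma(z)c$, $c\in\CC^{2N}$, the determinant is $\det(I+VG(z))=\det(V|_\cV)\det\Lambda(z)$. In the coordinates $x_j=\psi(\te_j+)$, we have $\psi(\te_{j+1}-)=E_jx_j$ and $\psi(\te_1-)=-E_Nx_N$. If all $p_j\ne0$, the $j$th component of the map is
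\[
(\sigma_0-\tfrac12X_j)\big(x_j-p_j^{-1}M_j\psi(\te_j-)\big),\qquad\text{where }\det(\sigma_0-\tfrac12X_j)=p_j,\quad\det M_j=p_j^2 .
\]
With $T:=(p_1\cdots p_N)^{-1}E_NM_N\cdots E_1M_1$, the determinant is thus
\[
p_1\cdots p_N\det(\sigma_0+T)=p_1\cdots p_N(2+\tr T)=\Delta(z).
\]
By continuity it equals $\Delta(z)$ also when some $p_j=0$. The two determinants differ by a factor independent of $V$, and the case $V=0$ shows that it is $4\cosh^2\pi z$. Finally, the coefficient of $e^{2\pi z}$ in $\Delta$ is $m_1\cdots m_N$.
\end{proof}

\subsection{The boundary form and the deficiency indices}

By von Neumann's decomposition of $\dom\fD^*$, the number $n_+$ (respectively $n_-$) is the maximal dimension of a subspace on which the Hermitian form
\[
\fb(f,h):=-i\big(\langle\fD^*f,h\rangle-\langle f,\fD^*h\rangle\big),\qquad f,h\in\dom\fD^*,
\]
is positive (respectively negative) definite. We construct a finite-dimensional model of $\fb$.

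Let $\cO_{z_0}$ and $\cM_{z_0}$ be the spaces of holomorphic and meromorphic $\cV$-valued germs at $z_0$. Put
\[
\cT(z_0):=(\cO_{z_0}\cap\Lambda\cM_{z_0})/\Lambda\cO_{z_0},\qquad \cT:=\bigoplus_{z_0\in S}\cT(z_0).
\]
If $a,b\in\cT$ have representatives $a_{z_0}=\Lambda c_{z_0}$ and $b_{z_0}=\Lambda c'_{z_0}$, define
\[
\ft(a,b):=\sum_{z_0\in S}\Res_{z=z_0}\langle c_{z_0}(z),b_{\bar z_0}(\bar z)\rangle
=\sum_{z_0\in S}\Res_{z=z_0}\langle a_{z_0}(z),c'_{\bar z_0}(\bar z)\rangle .
\]
The two expressions agree because $\Lambda(z)^*=\Lambda(\bar z)$. Together they show that $\ft$ is well defined and Hermitian. The next lemma is the classical computation of the sign characteristic \cite{GLR}, here with $\det\Lambda\equiv0$ allowed.

\begin{lem}\label{l-sig}
We have $\dim\cT(z_0)=\ord(z_0)$. The form $\ft$ is non-degenerate and has signature $\kappa_--\kappa_+$.
\end{lem}

\begin{proof}
Take the local Smith form at $z_0$,
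\[
\Lambda(z)=Y_1(z)\diag\big((z-z_0)^{k_1},\dots,(z-z_0)^{k_d},0,\dots,0\big)Y_2(z),
\]
with $Y_1,Y_2$ holomorphic and invertible. Then $\sum k_l=\ord(z_0)$, and taking adjoints gives the Smith form at $\bar z_0$. The elements of $\cT(z_0)$ and $\cT(\bar z_0)$ are represented by $Y_1(z)\alpha(z)$ and $Y_2(\bar z)^*\beta(z)$. Here only the first $d$ components of $\alpha,\beta$ are non-zero, and $\alpha_l,\beta_l$ are taken modulo $(z-z_0)^{k_l}$ and $(z-\bar z_0)^{k_l}$, respectively. This gives the dimension. The pairing of the two spaces is
\begin{equation}\label{e-pair}
\sum_{l=1}^d\Res_{z=z_0}\frac{\alpha_l(z)\overline{\beta_l(\bar z)}}{(z-z_0)^{k_l}},
\end{equation}
which is non-degenerate. For $z_0\notin\RR$, the form $\ft$ vanishes on each of $\cT(z_0)$ and $\cT(\bar z_0)$, so their sum has signature zero.

For $z_0\in\RR$, Rellich's theorem gives an analytic unitary diagonalization of $\Lambda(s)$ near $z_0$. Write the eigenvalues that do not vanish identically as $\varsigma_l(s-z_0)^{k_l}e_l(s)^2$, with $\varsigma_l=\pm1$ and $e_l>0$ analytic. Absorbing the $e_l$ into the diagonalizing matrix, we obtain \eqref{e-pair} with the same coordinates for both arguments and with the $l$th term multiplied by $\varsigma_l$. In the basis of powers of $z-z_0$, this term has entries $\varsigma_l$ on the antidiagonal and zeros elsewhere. Its signature is $\varsigma_l$ for odd $k_l$ and $0$ for even $k_l$. So the signature on $\cT(z_0)$ is the decrease in the number of negative eigenvalues of $\Lambda(s)$ as $s$ increases through $z_0$. Summing over real $z_0$ completes the proof.
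\end{proof}

Suppose now that $f\in\dom\fD^*$ has bounded support, and consider the Mellin transforms
\[
\hat f(z):=\int_0^\infty r^{-iz-1}f(r)\,dr,\qquad F(z):=\int_0^\infty r^{-iz}(\fD^*f)(r)\,dr .
\]
They are holomorphic for $\Im z>1/2$ and $\Im z>-1/2$, respectively. By the Paley--Wiener theorem they belong, up to an exponential factor, to the Hardy spaces $H^2$ of these half-planes. Let $\psi\in\dom K$ and $y(r):=\langle\sigma_1f(r),\psi\rangle$. Testing with $\zeta(r)\psi$, where $\zeta\in C_0^\infty(\RR_+)$, gives
\[
-iry'+\langle f,K\psi\rangle=r\langle\fD^*f,\psi\rangle .
\]
Transforming, we find $z\langle\sigma_1\hat f,\psi\rangle+\langle\hat f,K\psi\rangle=\langle F,\psi\rangle$. Since $K$ is self-adjoint,
\begin{equation}\label{e-mellin}
\hat f(z)\in\dom K\qquad\text{and}\qquad A(z)\hat f(z)=F(z)
\end{equation}
for $\Im z>1/2$. Since $K$ is closed, this also holds almost everywhere on $\Im z=1/2$.

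At a real point of rank $d$, the Hermitian matrix $\Lambda$ has an invertible principal $d\times d$ submatrix. Let $\Lambda^+(z)$ be the inverse of this submatrix of $\Lambda(z)$, padded with zeros. It is meromorphic and $\Lambda^+(z)^*=\Lambda^+(\bar z)$. The corresponding Schur complement vanishes because the rank never exceeds $d$, so $\Lambda\Lambda^+\Lambda=\Lambda$.

Put $a_f(z):=B(z)F(z)$, which is holomorphic in $S$. Lemma~\ref{l-red}(i) and \eqref{e-mellin} give $a_f=\Lambda c(\hat f)$ for $\Im z>1/2$. Therefore
\begin{equation}\label{e-range}
a_f=\Lambda\Lambda^+a_f
\end{equation}
there, hence in $S$ by analytic continuation, and almost everywhere on $\partial S$. Thus the germs of $a_f$ define an element $\Pi f\in\cT$.

If $f$ also vanishes near $r=0$, then \eqref{e-mellin} holds in $\CC$ and $c(\hat f)$ is entire, so $\Pi f=0$. Multiplication by $\chi(r/n)$ preserves $\dom\fD^*$, and $\chi(r/n)f\to f$ in the graph norm as $n\to\infty$. We may therefore define $\Pi f:=\Pi(\chi(r/n)f)$ for every $f\in\dom\fD^*$, independently of $n$.

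\begin{prop}\label{p-green}
The map $\Pi\colon\dom\fD^*\to\cT$ is surjective, and $\fb(f,h)=-\ft(\Pi f,\Pi h)$.
\end{prop}

\begin{proof}
For the identity we may assume that $f$ and $h$ have bounded support. Let $\hat h,H,a_h$ be the objects associated with $h$. By Parseval's identity,
\begin{equation}\label{e-pars}
2\pi i\,\fb(f,h)=\int_{\Im z=-1/2}\langle F(z),\hat h(\bar z)\rangle\,dz-\int_{\Im z=1/2}\langle\hat f(z),H(\bar z)\rangle\,dz ,
\end{equation}
and both integrals converge absolutely. Define
\[
R(z):=R_0(z)-\gamma(z)\Lambda^+(z)B(z),\qquad w(z):=\langle R(z)F(z),H(\bar z)\rangle .
\]
For almost every $z$ with $\Im z=1/2$, Lemma~\ref{l-red}(i) gives
\[
w(z)-\langle\hat f(z),H(\bar z)\rangle=\big\langle c(\hat f(z))-\Lambda^+(z)a_f(z),\,a_h(\bar z)\big\rangle .
\]
By \eqref{e-range}, the first entry on the right lies in $\ker\Lambda(z)$ and the second in $\ran\Lambda(z)^*$, so the right-hand side vanishes. As $R(z)^*=R(\bar z)$, exchanging $f$ and $h$ shows that $w(z)=\langle F(z),\hat h(\bar z)\rangle$ almost everywhere on $\Im z=-1/2$. Thus both integrands in \eqref{e-pars} are boundary values of $w$.

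The entries of $\Lambda^+$ are quotients of exponential sums with real exponents. Hence $R$ has finitely many poles in $\overline S$ and grows at most exponentially there. Lemma~\ref{l-res} applies, and since $R_0$ is holomorphic in $S$, it gives
\[
\fb(f,h)=\sum_{z_0\in S}\Res_{z=z_0}w=-\sum_{z_0\in S}\Res_{z=z_0}\langle\Lambda^+(z)a_f(z),a_h(\bar z)\rangle=-\ft(\Pi f,\Pi h).
\]

For surjectivity, take an element of $\cT(z_0)$, represented by $\Lambda c$. We may assume that $c$ equals its principal part at $z_0$. Let $\Phi(z)$ be the principal part of $-\gamma(z)c(z)$ at $z_0$, taken in the space of piecewise $H^1$ functions. As $\Lambda c$ is holomorphic, Lemma~\ref{l-red}(ii) shows that the coefficients of $\Phi$ belong to $\dom K$, that $c(\Phi)=c$, and that $A(z)\Phi(z)$ is holomorphic at $z_0$. So
\[
v(r):=\Res_{z=z_0}r^{iz}\Phi(z)
\]
solves $-i\sigma_1v'+r^{-1}Kv=0$. Put $f:=\chi v$. Then $f\in L^2$ because $\Im z_0<1/2$, and
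\[
\langle f,\fD u\rangle=\langle-i\sigma_1\chi'v,u\rangle
\]
for every $u\in\dom\fD$ that vanishes near the origin.

Such functions form a core of $\fD$. Indeed, for $u\in\dom\fD$, Hardy's inequality in the variable $-\log r$ shows that $u/(r\log r)$ is square integrable near the origin. This implies $\chi(-n^{-1}\log r)u\to u$ in $H^1(\RR^2\setminus\Gamma)$. Hence $f\in\dom\fD^*$.

Finally, $\int_0^1r^{-iz-1}r^{i\zeta}dr=i/(z-\zeta)$ for $\Im z>\Im\zeta$. So $\hat f-i\Phi$ is an entire $\dom K$-valued function, and $a_f=\Lambda c(\hat f)=\Lambda(ic+\text{entire})$. Therefore $\Pi(-if)$ is the given element of $\cT(z_0)$, with all other components zero.
\end{proof}

\begin{theo}\label{t-main}
For every star-graph and all $\eta_j,\tau_j\in\RR$, the deficiency indices of $\fD$ are finite and equal to
\[
n_\pm=\tfrac12\big(Z\pm(\kappa_+-\kappa_-)\big).
\]
\end{theo}

\begin{proof}
By Proposition~\ref{p-green}, $n_+$ and $n_-$ are the numbers of negative and positive squares of $\ft$, respectively. Now apply Lemma~\ref{l-sig}.
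\end{proof}

\begin{cor}\label{c-equal}
The number $|n_+-n_-|$ does not exceed the number of critical edges. If no edge is critical, then $n_+=n_-$ is half the number of zeros of $\Delta$ in $S$, counted with multiplicity.
\end{cor}

\begin{proof}
As $\Re z\to\pm\infty$ we have $G(z)\to\pm\frac12\bigoplus_j\sigma_1$, uniformly in $\Im z$. So $\Lambda(z)$ has block diagonal limits $\Lambda_\pm$. They are conjugate under $\bigoplus_j\sigma_3$, and hence have the same number $\kappa$ of negative eigenvalues. For $\eps_j\ne0$, the $j$th block is a non-zero $2\times2$ matrix with determinant $1/\eps_j-1/4$. For $\eps_j=0$ it is absent or equal to the number $1/(2\eta_j)$. Thus $\dim\ker\Lambda_\pm$ is the number $N_c$ of critical edges, and $\kappa\le\kappa_\pm\le\kappa+N_c$.
\end{proof}

\subsection{Example: a broken line with constant strengths}\label{ss-broken}

Let $N=2$, let both edges carry the strengths $(\eta,\tau)$, and put $\delta:=|\pi-\ell_1|$. We drop the index $j$. Since $p^2=m^2+\eps$, formula \eqref{e-Delta} becomes
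\begin{equation}\label{e-broken}
\Delta(z)=4m^2\cosh^2\pi z-4\eps\sinh^2\delta z .
\end{equation}
The case $\eta=0$, $\tau\ne\pm2$ of the following statement is contained in \cite{FL,PV}.

\begin{prop}
Let $0<\delta<\pi$. Then
\[
n_+=n_-=\begin{cases}0,&\eps=0,\\1,&\eps<0\text{ or }\eps=4,\\2,&\eps>0\text{ and }\eps\ne4.\end{cases}
\]
\end{prop}

\begin{proof}
For $\eps=0$ there are no zeros in $S$. For $\eps<0$ we have $\Delta(0)>0>\Delta(\pm i/2)$, and $\Delta$ is real on the imaginary axis, so $Z\ge2$. The same $\Delta$ belongs to the strengths $(0,\sqrt{-\eps})$, so Theorem~\ref{t-sharp} below gives $Z\le2$.

For $0<\eps\ne4$ we have $\Delta(z)=4m^2g(z)g(-z)$, where $g(z)=\cosh\pi z-k\sinh\delta z$ and $k=\sqrt\eps/|m|$. On the upper boundary of $S$,
\[
g(s+\tfrac i2)=-k\cos\tfrac\delta2\,\sinh\delta s+i\big(\sinh\pi s-k\sin\tfrac\delta2\,\cosh\delta s\big).
\]
The real part has the sign of $-s$, and the imaginary part is negative at $s=0$. Follow $\arg g$ along the path $L\to L+\frac i2\to\frac i2\to-L+\frac i2\to-L$. As $L\to\infty$, the four increments tend to $\pi/2$, $\pi$, $0$ and $\pi/2$. The reflected path contributes the same amount. So $g$ has two zeros in $S$, and $Z=4$.

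For $\eps=4$, the only zero in $S$ is the double zero at the origin, so $Z=2$. Let $W=\left(\begin{smallmatrix}0&-1/t\\t&0\end{smallmatrix}\right)$ with $t^2=(\eta-\tau)/(\eta+\tau)>0$. From $g_{-z}(\te)=-g_z(-\te)$ we obtain $\Lambda(-s)=(W\oplus W)^*\Lambda(s)(W\oplus W)$. Hence $\kappa_+=\kappa_-$.
\end{proof}

The straight line with $\eps=4$ shows that $\Delta\equiv0$ does occur. There the matrix $T$ from the proof of Proposition~\ref{p-det} is $-\sigma_0$, so $\dim\ker A(z)=2$ for all $z$. Thus $\Lambda$ has constant rank and $Z=0$, so that $\fD$ is essentially self-adjoint; compare \cite{BHT}.

\subsection{Example: a single ray}

For $N=1$ we have $\Delta(z)=2p+2m\cosh2\pi z$. For real $c$, the equation $\cosh2\pi z=c$ has two solutions in $S$, with multiplicity, if $c>-1$, and none otherwise. Hence $\fD$ is essentially self-adjoint for $0\le\eps\le4$, and has indices $(1,1)$ for all other $\eps$.

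\subsection{Example: a broken line without self-adjoint extensions}\label{ss-none}

\begin{prop}
Let $N=2$, $\ell_1\ne\pi$, $(\eta_1,\tau_1)=(2,0)$ and $(\eta_2,\tau_2)=(0,\tau)$ with $\tau\ne0$. Then $n_++n_-=1$, so $\fD$ has no self-adjoint extension in $L^2(\RR^2,\CC^2)$.
\end{prop}

\begin{proof}
Formula \eqref{e-Delta} gives $\Delta(z)=4-\tau^2+4\tau\sinh((\ell_1-\ell_2)z)$, and $0<|\ell_1-\ell_2|<2\pi$. For $|\Im w|<\pi$, the number $\sinh w$ is real only if $w$ is real. Hence $\Delta$ has exactly one zero in $S$, and it is simple.
\end{proof}

\section{The largest deficiency indices}\label{s-max}

Until Subsection~\ref{ss-comments} we assume that all $\eta_j=0$. Then no edge is critical, and we write $n:=n_+=n_-=Z/2$. For $k\in(\RR\setminus\{0\})^N$, consider the form
\[
\fq_k[x]:=\sum_{j=1}^N\int_{\te_j}^{\te_{j+1}}\big(|x'|^2-\tfrac14|x|^2\big)\,d\te
\]
on scalar, antiperiodic, piecewise $H^1$ functions with $x(\te_j+)=k_jx(\te_j-)$. We write $1/k:=(1/k_j)_j$.

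\begin{lem}\label{l-form}
Let all $\tau_j\ne\pm2$ and $k_j:=(2+\tau_j)/(2-\tau_j)$. Then $n$ is the number of negative squares of $\fq_k$, and also that of $\fq_{1/k}$.
\end{lem}

\begin{proof}
Write $\psi=xe_++ye_-$ with $e_\pm=2^{-1/2}(1,\pm1)^\top$. The transmission conditions become $x(\te_j+)=k_jx(\te_j-)$ and $y(\te_j+)=k_j^{-1}y(\te_j-)$. Let $Q$ be $-i\partial_\te$ with the first set of conditions, so that $Q^*$ is $-i\partial_\te$ with the second. Then $A(z)=\sigma_1(z+iJ)$, where $J=-i\sigma_3\partial_\te$ acts as $(x,y)\mapsto(Q^*y,Qx)$ and is self-adjoint with compact resolvent.

It follows that $A(z)^{-1}=R_0-\gamma\Lambda^{-1}B$ has only simple poles. The same holds for $\Lambda^{-1}$ in $S$, since $\gamma$ is injective and $B$ is surjective. By the Smith form, $\ord(z_0)=\dim\ker\Lambda(z_0)=\dim\ker A(z_0)$. Thus $2n$ is the number of eigenvalues of $J$ in $(-1/2,1/2)$, which is the formula of \cite{FL}.

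Now $J^2=Q^*Q\oplus QQ^*$, and the two summands have the same non-zero eigenvalues, with multiplicities. Both kernels are one-dimensional if $\prod k_j=-1$, and trivial otherwise. So each summand has exactly $n$ eigenvalues below $1/4$.
\end{proof}

\begin{theo}\label{t-sharp}
Fix a star-graph with $N$ edges. Let $\rho=1$ if some $\ell_j>\pi$, and $\rho=0$ otherwise. If all $\eta_j=0$, then for all $\tau_1,\dots,\tau_N\in\RR$,
\[
n_+=n_-\le\Big\lfloor\frac{N+\rho}2\Big\rfloor .
\]
Every integer from $0$ to this bound is attained for suitable $\tau_j\in\RR\setminus\{\pm2\}$.
\end{theo}

\begin{proof}
By Hurwitz's theorem, $Z$ is lower semicontinuous in $(\tau_j)$. For the upper bound we may thus assume that all $\tau_j\ne\pm2$. If $\rho=1$, we bisect the non-convex sector by a new edge of strength zero, which does not change $\fD$. It remains to prove $n\le\lfloor N/2\rfloor$ when all $\alpha_j:=\ell_j/2$ lie in $(0,\pi/2]$. In that case $N\ge2$.

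Among functions on $(\te_j,\te_{j+1})$ with end values $a$ and $b$, the $j$th integral in $\fq_k$ is minimized by the solution of $x''=-x/4$. Therefore
\begin{equation}\label{e-interval}
2\int_{\te_j}^{\te_{j+1}}\big(|x'|^2-\tfrac14|x|^2\big)d\te\ge(|a|^2+|b|^2)\cot\alpha_j-\frac{2\Re(a\bar b)}{\sin\alpha_j}.
\end{equation}
The right-hand side is non-negative if $a=0$ or $b=0$. For even $N$, it follows that $\fq_k\ge0$ on the functions vanishing at $\te_2,\te_4,\dots,\te_N$. These are $N/2$ linear conditions, so $n\le N/2$.

For odd $N$, require that $x$ vanish at $\te_1$ and at the points $\te_j$ with $j$ even and $4\le j\le N-1$. These are $(N-1)/2$ conditions. Every interval with $j\ge4$ then has a vanishing end value, and $x$ vanishes at $\te_1$ and $\te_4$, also when $N=3$. Put $a=x(\te_2+)$, $b=x(\te_3-)$ and $t_j=\cot\alpha_j\ge0$. By \eqref{e-interval},
\[
2\fq_k[x]\ge(t_2+k_2^{-2}t_1)|a|^2+(t_2+k_3^2t_3)|b|^2-\frac{2\Re(a\bar b)}{\sin\alpha_2}.
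\]
This is non-negative provided that $D(k):=(t_2+k_2^{-2}t_1)(t_2+k_3^2t_3)\ge\sin^{-2}\alpha_2$. By the Cauchy--Schwarz inequality and $\alpha_1+\alpha_2+\alpha_3\le\pi$,
\[
\sqrt{D(k)D(1/k)}\ge(t_1+t_2)(t_2+t_3)=\frac1{\sin^2\alpha_2}+\frac{\sin(\alpha_1+\alpha_2+\alpha_3)}{\sin\alpha_1\sin\alpha_2\sin\alpha_3}\ge\frac1{\sin^2\alpha_2}.
\]
So at least one of $\fq_k$ and $\fq_{1/k}$ is non-negative on a subspace of codimension $(N-1)/2$. Lemma~\ref{l-form} gives $n\le(N-1)/2$.

To attain the bound, start from the confining values $\tau_j=2\varsigma_j$ with $\varsigma_j=\pm1$ and $\varsigma_{N+1}:=\varsigma_1$. Then $p_j=0$ and $M_j=4e_{\varsigma_j}e_{\varsigma_j}^\top$, so that
\[
\Delta(z)=4^N\prod_{\varsigma_j=\varsigma_{j+1}}\cosh\ell_jz\prod_{\varsigma_j\ne\varsigma_{j+1}}\sinh\ell_jz .
\]
Each factor $\sinh\ell_jz$ has one zero in $S$. The factor $\cosh\ell_jz$ has two if $\ell_j>\pi$, and none otherwise. For even $N$, alternating signs give $Z=N$. For odd $N$, let the signs alternate except across a widest sector; then $Z=N-1+2\rho$. In both cases $n=\lfloor(N+\rho)/2\rfloor$. By lower semicontinuity and the upper bound, this value persists for all nearby strengths.

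Finally, let $1\le n'\le\lfloor N/2\rfloor$. Give strength zero to all but $2n'$ edges, and apply the last paragraph to the remaining graph. This gives $n=n'$. Vanishing strengths give $n=0$.
\end{proof}

\subsection{Example: a cross with alternating strengths}

Let $N=4$, all $\ell_j=\pi/2$ and $\tau_j=(-1)^jt$. The matrix $Y=E_2M_2E_1M_1$ has determinant $p^4$, so
\[
\Delta(z)=2p^4+\tr Y^2=(\tr Y)^2=4\big(m^2\cosh\pi z-t^2\big)^2,\qquad m=1+t^2/4 .
\]
For $t\ne0$ we have $0<t^2/m^2\le1$, and hence $Z=4$. The deficiency indices are $(2,2)$ for every $t\ne0$.

\subsection{Comments on general interactions}\label{ss-comments}

Subsection~\ref{ss-broken} shows that Theorem~\ref{t-sharp} fails in the presence of electrostatic terms. In the non-critical case there is still a bound that depends only on $N$. Indeed, a non-zero sum of $q$ exponentials with real exponents in an interval of length $L$ has at most $q-1+L/(2\pi)$ zeros in $\overline S$ \cite[Part III, Problem 206.2]{PS}. Applied to $\Delta$, this gives $n_\pm\le2^{N-1}+1$. We do not expect this to be sharp, but there is a serious obstacle to proving a polynomial bound.

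Consider a non-zero real polynomial
\begin{equation}\label{e-sps}
\varphi=\sum_{i=1}^k\prod_{j=1}^l\varphi_{ij},\qquad\text{each }\varphi_{ij}\text{ having at most }t\text{ monomials}.
\end{equation}
The real $\tau$-conjecture asserts that the number of distinct real roots of $\varphi$ is bounded by a polynomial in $klt$. It implies a superpolynomial lower bound for the permanent \cite{Ko}. The proof below adapts the simulation of arithmetic formulas by limits of products of $2\times2$ matrices due to Bringmann, Ikenmeyer and Zuiddam \cite{BIZ}.

\begin{prop}\label{p-tau}
If the polynomial \eqref{e-sps} has $q$ distinct positive roots, then there are a star-graph with $N\le40kl^3t$ edges and strengths with $|\eta_j|=|\tau_j|$ for which $n_+=n_-\ge q/2$. Consequently, a polynomial bound on $n_\pm$ in terms of $N$, even for such strengths only, implies the real $\tau$-conjecture.
\end{prop}

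\begin{proof}
Let $\cC_n$ be the closure, under locally uniform convergence on $\RR$, of the set of functions
\begin{equation}\label{e-word}
s\mapsto C_ne^{-s\ell_n\sigma_3}C_{n-1}\cdots C_1e^{-s\ell_1\sigma_3}C_0,\qquad C_j\in SL_2(\RR),\quad\ell_j>0 .
\end{equation}
Then $\cC_n\subset\cC_{n+1}$ and $\cC_n\cC_{n'}\subset\cC_{n+n'}$. Put $U(g)=\left(\begin{smallmatrix}1&g\\0&1\end{smallmatrix}\right)$ and $L(g)=U(g)^\top$. Let $\mu(g)$ be the least $n$ such that $U(cg)\in\cC_n$ for all $c\in\RR$. Clearly $\mu(g\pm h)\le\mu(g)+\mu(h)$.

We have $U(ce^{\alpha s})=e^{s\alpha\sigma_3/2}U(c)e^{-s\alpha\sigma_3/2}$, and $\sigma_3$ is conjugate to $-\sigma_3$ under $SL_2(\RR)$. So $\mu(e^{\alpha s})\le2$. Moreover,
\[
\lim_{\xi\to0}U(g/\xi)L(-c\xi^2)U(-g/\xi)=U(cg^2),
\]
so $\mu(g^2)\le2\mu(g)$. From $4gh=(g+h)^2-(g-h)^2$ we get $\mu(gh)\le4(\mu(g)+\mu(h))$. Multiplying along a binary tree of depth $\lceil\log_2l\rceil$ gives $\mu(\varphi(e^s))\le8kl^3t$.

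For a small constant $c$ of suitable sign, $g(s):=\varphi(e^s)+c$ has at least $q$ sign changes. Indeed, zeros of odd order survive for both signs, and each zero of even order yields two sign changes for one of them. With $n:=10kl^3t$, the function $-L(1)U(g)$ lies in $\cC_n$, and its trace is $-2-g$. Hence for some function $T$ of the form \eqref{e-word}, $2+\tr T$ has at least $q$ sign changes.

By cyclicity of the trace we may take $C_n=\sigma_0$. Write each remaining $C_j$ as a product of four matrices of the form $U(b)$ or $L(b)$. Between consecutive ones insert $e^{-s\ell\sigma_3}$, with $\ell>0$ so small that the sign changes persist. Rescale $s$ so that all the lengths add up to $2\pi$. The matrices $U(b)$ and $L(b)$ are the matrices $M_j$ for $\tau_j=-\eta_j=b/2$ and $\tau_j=\eta_j=b/2$, and for these strengths $p_j=1$. We have thus obtained the function $\Delta$ of a star-graph with $4n$ non-critical edges, and it has at least $q$ real zeros. Corollary~\ref{c-equal} gives the first claim. For the second, apply the first to $\varphi(x)$ and $\varphi(-x)$.
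\end{proof}

\section{Self-adjoint extensions and their regularity}\label{s-ext}

We return to general strengths. The radical of $\fb$ is $\dom\overline\fD$, so Proposition~\ref{p-green} identifies $\dom\fD^*/\dom\overline\fD$ with $\cT$. The self-adjoint extensions of $\fD$ are therefore the restrictions of $\fD^*$ to $\Pi^{-1}(\cL)$, where $\cL\subset\cT$ is a subspace of dimension $Z/2$ on which $\ft$ vanishes.

We may assume $N\ge2$, by adding an edge of strength zero if necessary. Put $\mathcal H^s:=\bigoplus_jH^s(\Omega_j,\CC^2)$. As in \cite{LO,PV,FL}, a self-adjoint extension is called \emph{distinguished} if its domain lies in $\mathcal H^{1/2}$. For non-confining Lorentz-scalar interactions the next theorem is proved in \cite[Section~4]{FL}, and we use the same two Sobolev embeddings.

\begin{theo}\label{t-dist}
Suppose that no edge is critical. Then $\fD$ has a distinguished self-adjoint extension if and only if $\Delta$ has no real zero. In that case the extension is unique, and its domain lies in $\mathcal H^s$ for all $s<1/2+y_0$, where
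\[
y_0:=\min\big(\{1/2\}\cup\{|\Im z|\colon z\in S\setminus\RR,\ \Delta(z)=0\}\big).
\]
\end{theo}

\begin{proof}
The limits $\Lambda_\pm$ in the proof of Corollary~\ref{c-equal} are invertible, so $\Lambda^+=\Lambda^{-1}$ is bounded for large $|z|$ in $\overline S$. There we also have $\|g_z\|_{L^1}=O(|z|^{-1})$ and $\|g_z\|_{L^2}=O(|z|^{-1/2})$. Hence $\|R(z)\|=O(|z|^{-1})$, and Lemma~\ref{l-red}(i) gives
\begin{equation}\label{e-ell}
|z|\,\|\psi\|+\|K\psi\|\le C\big(\|A(z)\psi\|+\|\psi\|\big),\qquad z\in\overline S,\quad\psi\in\dom K .
\end{equation}

Let $\cT_-:=\bigoplus_{\Im z_0<0}\cT(z_0)$. We claim that
\begin{equation}\label{e-claim}
\dom\fD^*\cap\mathcal H^{1/2}=\Pi^{-1}(\cT_-)\subset\mathcal H^s\qquad\text{for all }s<1/2+y_0 .
\end{equation}
If $f\in\dom\fD^*$ vanishes near the origin, then $f/r\in L^2$. So $\hat f$ exists as an $L^2$ function on the line $\Im z=-1/2$, and the derivation of \eqref{e-mellin} applies almost everywhere on that line. Then \eqref{e-ell} gives $\partial_rf,\,r^{-1}Kf\in L^2$, so $f\in\mathcal H^1$. It therefore suffices to check \eqref{e-claim} for $f$ with bounded support.

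For such $f$, the function $\hat f=RF=R_0F-\gamma\Lambda^{-1}a_f$ extends meromorphically to $\Im z>-1/2$, and \eqref{e-mellin} persists. There are no poles on $\Im z=1/2$, where $\hat f$ is square integrable. Since $\gamma$ is injective, $\hat f$ is regular at $z_0\in S$ exactly when the component of $\Pi f$ in $\cT(z_0)$ vanishes. Let $u$ be the spinor on $\RR^2$ that corresponds to $f$.

If $u\in\mathcal H^{1/2}$, then $u\in L^4(\RR^2)$, and hence $\int\|f(r)\|^4\,dr/r<\infty$. By H\"older's inequality, $\hat f$ is holomorphic for $\Im z>0$ and is $O((\Im z)^{-3/4})$ near the real axis. So it has no poles with $\Im z\ge0$, and $\Pi f\in\cT_-$.

Conversely, let $\Pi f\in\cT_-$ and $0<y<y_0$. In the strip $-y\le\Im z\le1/2$, the function $\hat f$ has no poles, and $\|\hat f(z)\|\le C\|F(z)\|/|z|$ for large $|z|$. We may thus move the line of Mellin inversion to $\Im z=-y$. Parseval's identity and \eqref{e-ell} give
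\[
\int_0^\infty r^{-2y-1}\big(\|f\|^2+\|r\partial_rf\|^2+\|Kf\|^2\big)dr<\infty,
\]
that is, $r^{1/2-y}(|\nabla u|+|u|/r)\in L^2(\RR^2\setminus\Gamma)$. By H\"older's inequality, $u\in W^{1,q}(\Omega_j)$ for $1<q<4/(3-2y)$. The embedding of $W^{1,q}$ into $H^s$ for $s<2-2/q$ yields $u\in\mathcal H^s$ for all $s<1/2+y$. This proves \eqref{e-claim}.

The form $\ft$ vanishes on $\cT_-$, and $2\dim\cT_-$ equals $Z$ minus the number of real zeros of $\Delta$. So $\cT_-$ contains a subspace $\cL$ of dimension $Z/2$ if and only if there are no real zeros, and then $\cL=\cT_-$.
\end{proof}

For the broken line of Subsection~\ref{ss-broken} with $\eps\ne4$, formula \eqref{e-broken} shows that the distinguished extension exists if and only if
\[
\eps\,\Big(\max_{s\ge0}\frac{\sinh\delta s}{\cosh\pi s}\Big)^2<\Big(1-\frac\eps4\Big)^2 .
\]
The same maximum enters the sufficient condition obtained for curvilinear polygons in \cite[Section~5]{BPZ}.

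\appendix
\section{A residue theorem in the strip}\label{app}

\begin{lem}\label{l-res}
Let $R$ be meromorphic near $\overline S$, with values in the bounded operators on $\fh$. Assume that it has finitely many poles in $\overline S$, and that $\|R(z)\|\le Ce^{C|z|}$ for large $|z|$ in $\overline S$. Let $F,H\colon S\to\fh$ be holomorphic, with uniformly bounded $L^2$ norms on horizontal lines. If the boundary values of $w(z)=\langle R(z)F(z),H(\bar z)\rangle$ are integrable on $\partial S$, then
\[
\int_{\Im z=-1/2}w\,dz-\int_{\Im z=1/2}w\,dz=2\pi i\sum_{z_0\in S}\Res_{z=z_0}w .
\]
\end{lem}

\begin{proof}
Let $z_1,\dots,z_q$ be the poles of $R$ on $\partial S$, repeated according to their order. For $0<t<1$ put
\[
\omega_t(z):=e^{-tz^2}\prod_{k=1}^q\frac{z-z_k}{z-z_k-it\Im z_k}.
\]
The poles of $\omega_t$ lie outside $\overline S$, and $|\omega_t|\le e^{1/4}$ on $\overline S$. As $t\to0$, we have $\omega_t\to1$ locally uniformly on $\overline S\setminus\{z_1,\dots,z_q\}$.

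Away from the poles in $S$, the function $\omega_tR$ is continuous up to $\partial S$ and decays rapidly at infinity. The functions $F$ and $H$ belong to the Hardy space of $S$. They are therefore bounded in each smaller strip, and their restrictions to the lines $\Im z=\pm y$ converge in $L^2$ to their boundary values as $y\uparrow1/2$. Apply the residue theorem to $\omega_tw$ in $|\Im z|\le y$, and let $y\uparrow1/2$. This gives the asserted identity for $\omega_tw$. Dominated convergence as $t\to0$ gives it for $w$.
\end{proof}

\end{document}
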